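\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Cone}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title[Self-shrinking ends asymptotic to a cylindrical cone]
{A short proof of uniqueness for self-shrinking ends asymptotic to a cylindrical cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Liu recently proved that a self-shrinking end asymptotic to a cylindrical cone $\Cone\times\R^k$ is determined by the cone. We give a short proof that treats all codimensions at once. Appell's transformation removes the need for a Gaussian decay estimate. What remains is one integration by parts, with a weight that is a small perturbation of a quadratic form. The same proof shows that the end is everywhere tangent to the factor $\R^k$.
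\end{abstract}

\maketitle

\section{Introduction}

Let $m,n,k\ge1$ and $N=m+n+k$. Let $\Cone^m\subset\R^{m+n}$ be the cone over a smooth closed embedded submanifold of the unit sphere. Write
\[
x=(y,z)\in\R^{m+n}\times\R^k,\qquad r=|y|,\qquad \rho=|x|,\qquad
\K=(\Cone\setminus\{0\})\times\R^k .
\]
Fix $R_0\ge0$. A \emph{self-shrinking end} is a smooth, connected, properly embedded submanifold $M^{m+k}\subset\{\rho\ge R_0\}$ that satisfies $\mathbf H=-\frac12x^\perp$ and whose boundary, possibly empty, lies in $\{\rho=R_0\}$. It is \emph{asymptotic to} $\Cone\times\R^k$ if $\lambda M\to\Cone\times\R^k$ locally smoothly on $\K$ as $\lambda\downarrow0$. As in \cite{Liu,Wang}, this is graphical convergence: over each compact subset of $\K$, the part of $\lambda M$ in a fixed tubular neighborhood is eventually the graph of a normal field, which tends to zero with all derivatives. Nothing is assumed near the axis $\{0\}\times\R^k$.

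\begin{theorem}\label{main}
If $M_1$ and $M_2$ are self-shrinking ends in $\{\rho\ge R_0\}$ asymptotic to $\Cone\times\R^k$, then $M_1=M_2$. Moreover, $\partial_{z_1},\dots,\partial_{z_k}$ are everywhere tangent to $M_1$.
\end{theorem}

\subsection*{Previous results}
For $k=0$, uniqueness is a theorem of L.~Wang \cite{Wang}, who adapted the backward uniqueness method of Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. Bernstein \cite{Ber} gave an elliptic proof, and Khan \cite{Khan} treated higher codimension.

For $k\ge1$, the equality $M_1=M_2$ is due to Liu \cite[Theorems 1.1 and 1.2]{Liu}, whose proof is the only one we know of. It uses two Carleman estimates. The first is quoted from Nguyen \cite{Ngu}. Combined with localization, interpolation and scaling, it shows that the difference of the two ends has Gaussian decay. This decay permits the use of the second estimate, which is of Li--\v Sver\'ak type \cite{LS} and holds on a sector avoiding the axis.

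\subsection*{What is new}
Our contribution is a simpler proof.
\begin{enumerate}
\item \emph{The Gaussian decay theorem is not needed.} Appell's transformation \cite{App} turns a bounded solution of the relevant parabolic inequality into one with Gaussian decay, and it preserves sectors. This substitution replaces the first Carleman estimate and the argument built on it.
\item \emph{The weight is almost quadratic.} Its positivity reduces to linear inequalities between $r^2$ and $|z|^2$. One small parameter absorbs all errors, and one cutoff suffices.
\item \emph{All codimensions are treated together,} without normal connections. Only the homogeneity of the graph equation is used in estimating it.
\end{enumerate}
The only outside result we use is the analyticity of smooth solutions of analytic elliptic systems \cite{Mor}.

The tangency assertion is not stated in \cite{Liu}. For $R_0=0$ it says that every connected, properly embedded self-shrinker without boundary that is asymptotic to $\Cone\times\R^k$ is a product $M'\times\R^k$. In \cite[Corollary 1.3]{Liu} this is proved under the extra hypothesis that $\Cone$ is the asymptotic cone of a complete self-shrinker.

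Several ideas are borrowed. The reduction to a parabolic inequality follows \cite{Wang,Liu}. From \cite{LS} we take the use of a subquadratic weight that vanishes on the side of the sector, the scalar term that compensates for its lack of convexity, and the cutoff along its level sets. Wu and Zhang \cite{WZ} and Wu and Wang \cite{WW} showed, in Euclidean half-spaces and cones, that one Carleman estimate suffices if a Gaussian factor is built into the weight. Here the Gaussian comes from a symmetry of the heat equation, so it never enters the weighted computation.

\section{Reduction to a linear inequality}

Let $g_0$ be the induced metric on $\K$ and $D$ its Levi-Civita connection. All differential operators act componentwise on vector- and matrix-valued functions. For a large $R\ge1$, we work on the sector
\[
\Omega=\{x\in\K:\ |z|^2\le3r^2,\ \rho\ge R\}.
\]

Let $M$ be one of the two ends. Apply the convergence hypothesis on the compact set $\K\cap\{|z|^2\le 3r^2,\ 1\le\rho\le2\}$ and scale back. The graphs obtained at different scales agree on overlaps, since each is the only piece of $M$ in its tubular neighborhood. So $M$ contains the graph of a normal field $\bar U$ over $\Omega$, with $|D^j\bar U|=o(\rho^{1-j})$ as $\rho\to\infty$ for every $j$. On $\Omega\times[-1,0)$ put
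\[
U(x,t)=\sqrt{-t}\;\bar U(x/\sqrt{-t}),\qquad F=x+U,\qquad
g_{ij}=D_iF\cdot D_jF .
\]
After enlarging $R$, we have
\begin{equation}\label{rough}
|U|\le\tfrac14\rho,\qquad |DU|\le\tfrac12,\qquad |D^jU|\le C_j\rho^{1-j},\qquad
\lim_{t\uparrow0}D^jU(x,t)=0 .
\end{equation}
Let $U_1,U_2$ be the fields obtained in this way from $M_1,M_2$.

\begin{lemma}\label{reduction}
Let $g$ be the metric associated with $U_1$. Let $w$ be either $U_2-U_1$ or $\partial_{z_a}U_1$, where $1\le a\le k$. Then on $\Omega\times[-1,0)$, for $j=0,1,2$,
\begin{gather}
|D^j(g-g_0)|\le C|t|\rho^{-2-j},\qquad |\partial_tg|\le C,\label{G}\\
|D^jw|\le C|t|,\qquad |(\Delta_g-\partial_t)w|\le C\bigl(|w|+\rho^{-1}|Dw|\bigr).\label{W}
\end{gather}
\end{lemma}

\begin{proof}
The map $F$ parametrizes part of the mean curvature flow $\sqrt{-t}\,M$. Hence $\partial_tU-g^{ij}D_{ij}F$ is tangent to the graph. Let $Q$ be the projection of $\R^N$ onto the tangent plane of the graph along the normal space of $\K$, and let $\pi$ be the orthogonal projection onto $T_x\K$. Then $Q=Q\pi$. Since $\partial_tU$ and $D_{ij}x$ are normal to $\K$,
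\[
\partial_tU-g^{ij}D_{ij}F=Q\pi\bigl(\partial_tU-g^{ij}D_{ij}F\bigr)=-g^{ij}Q\pi D_{ij}U .
\]
Differentiating $\pi U=0$ twice expresses the last term through $U$ and $DU$. We obtain
\begin{equation}\label{pde}
\partial_tU=g^{ij}(x,DU)\,D_{ij}U+B(x,U,DU),
\end{equation}
where $B=g^{ij}\bigl[D_{ij}x+Q\bigl(2(D_i\pi)D_jU+(D_{ij}\pi)U\bigr)\bigr]$.

The functions $g^{ij}(x,p)$ and $B(x,\xi,p)$ are smooth for $x\in\K$, $\xi\in\R^N$ and $|p|<1$. They are invariant under translation in $z$. Under $(x,\xi,p)\mapsto(\lambda x,\lambda\xi,p)$ they are homogeneous of degrees $0$ and $-1$. By \eqref{rough}, after scaling to $\rho=1$ their arguments lie in a fixed compact set, and all spatial derivatives of $U$ are bounded. So \eqref{pde}, followed by integration from $t=0$, gives
\[
|D^j\partial_tU|\le C_j\rho^{-1-j},\qquad |D^jU|\le C_j|t|\rho^{-1-j}\qquad(j\ge0).
\]
This proves \eqref{G} and the first part of \eqref{W}.

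Homogeneity also gives $\partial_pg^{ij}=O(1)$, $\partial_pB=O(\rho^{-1})$ and $\partial_\xi B=O(\rho^{-2})$ on the convex set $\{|\xi|\le\rho/4,\ |p|\le1/2\}$. Subtracting the equations \eqref{pde} for $U_1$ and $U_2$, or differentiating \eqref{pde} in $z_a$, we get
\[
|\partial_tw-g^{ij}D_{ij}w|\le C\bigl(\rho^{-2}|w|+\rho^{-1}|Dw|\bigr).
\]
Finally, $|\Delta_gw-g^{ij}D_{ij}w|\le C|Dg||Dw|\le C\rho^{-3}|Dw|$.
\end{proof}

\section{Backward uniqueness on the sector}

\begin{proposition}\label{BU}
Suppose that smooth metrics $g(t)$ on $\Omega$ and a smooth map $w:\Omega\times[-1,0)\to\R^N$ satisfy \eqref{G} and \eqref{W}. Then $w$ vanishes on a nonempty open set.
\end{proposition}

\begin{proof}
We use a small parameter $\eps>0$ and a large parameter $\tau\ge1/\eps$, and we consider only times $-\eps<t<0$. Constants written $C$ or implied by $O(\cdot)$ are independent of both $\eps$ and $\tau$.

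\medskip\noindent\emph{Step 1: Appell's transformation.}
Let $\delta_t(x)=(1-t)x$, which maps $\Omega$ into itself and preserves $D$. Define
\[
v(x,t)=e^{-(1-t)\rho^2/4}\,w(\delta_tx,t),\qquad h(t)=\delta_t^*g(t).
\]
We claim that, for $j=0,1,2$,
\begin{gather}
|D^j(h-g_0)|\le C\eps\rho^{-j},\qquad |\partial_th|\le C,\label{H}\\
|(\Delta_h-\partial_t)v|\le C(|v|+|Dv|),\qquad
|D^jv|+|\partial_tv|\le C|t|e^{-\rho^2/5}.\label{V}
\end{gather}
Let $X=\rho\partial_\rho$. For any time-dependent tensor $T$,
\begin{equation}\label{pull}
\partial_t(\delta_t^*T)=\delta_t^*\bigl(\partial_tT-(1-t)^{-1}\mathcal L_XT\bigr).
\end{equation}
Since $\delta_t^*g_0=(1-t)^2g_0$ and $\mathcal L_Xg=D_Xg+2g$, \eqref{H} follows from \eqref{G}.

Next put $f=\rho^2/(4(1-t))$ and $\hat w=e^{-f}w$, so that $v=\delta_t^*\hat w$. We have
\[
e^{-f}(\Delta_g-\partial_t)w=(\Delta_g-\partial_t)\hat w+2\langle\nabla_gf,\nabla_g\hat w\rangle_g
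+\bigl(|\nabla_gf|_g^2-\partial_tf+\Delta_gf\bigr)\hat w .
\]
For the metric $g_0$, the identities $2\nabla f=X/(1-t)$ and $|\nabla f|^2=\partial_tf$ hold exactly. By \eqref{G}, therefore, $2\nabla_gf=X/(1-t)+O(\rho^{-1})$, and the coefficient of $\hat w$ above is bounded. Also $\rho^{-1}e^{-f}|Dw|\le|D\hat w|+C|\hat w|$. So \eqref{W} gives
\[
\bigl|\Delta_g\hat w-\partial_t\hat w+(1-t)^{-1}D_X\hat w\bigr|\le C(|\hat w|+|D\hat w|).
\]
By \eqref{pull}, this pulls back to the first inequality in \eqref{V}. The bounds on $D^jv$ follow from \eqref{W} and the definition of $v$. The bound on $\partial_tv$ then follows from the first inequality.

It suffices to show that $v$ vanishes on a nonempty open set. From now on $\nabla$, $\Delta$, norms and volume refer to $h(t)$, which is uniformly equivalent to $g_0$. The exception is $|Dq|$ below, which is measured in $g_0$.

\medskip\noindent\emph{Step 2: the weight.}
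Let $q=\frac12(3r^2-|z|^2)$, so that $\Omega=\{q\ge0,\ \rho\ge R\}$. The $g_0$-gradient of $q$ is $Dq=(3y,-z)$. Its Hessian has eigenvalue $3$ along $\Cone$ and $-1$ along $\R^k$. Since $|z|^2\le3r^2$ on $\Omega$,
\begin{equation}\label{q}
\begin{gathered}
D^2q\ge-g_0,\qquad |Dq|^2=9r^2+|z|^2\ge\max(\rho^2,6q),\\
D^2q(Dq,Dq)=27r^2-|z|^2\ge2|Dq|^2 .
\end{gathered}
\end{equation}
Put $s=t+\eps\in(0,\eps)$ and
\[
\phi=s^2\rho^{-\eps}q,\qquad b=\tau s^2\rho^{-\eps},\qquad \psi=\tau\phi=bq .
\]
For $j=1,2,3$ we have $D^jb=O(\eps b\rho^{-j})$. Together with \eqref{H}, this gives
\[
\nabla\psi=b\bigl(Dq+O(\eps\rho)\bigr),\qquad
\nabla^2\psi=b\bigl(D^2q+O(\eps)\bigr),\qquad
\nabla\Delta\psi=O(b/\rho).
\]
Hence, for small $\eps$, \eqref{q} implies
\begin{gather}
2\nabla^2\psi\ge-3bh,\qquad |\nabla\psi|^2\ge3b\psi,\qquad
2\nabla^2\psi(\nabla\psi,\nabla\psi)\ge3b|\nabla\psi|^2,\label{psi}\\
b+|\nabla b|+|\nabla\Delta\psi|\le C|\nabla\psi| .\label{small}
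\end{gather}
Define
\[
V=|\nabla\psi|^2+\partial_t\psi=|\nabla\psi|^2+\frac{2\psi}s\ge|\nabla\psi|^2,\qquad
J=\tfrac12\partial_tV+\langle\nabla\psi,\nabla V\rangle .
\]
Using $\partial_t\psi=2\psi/s$ and then the last two inequalities of \eqref{psi}, we find
\begin{equation}\label{J}
\begin{aligned}
J&=2\nabla^2\psi(\nabla\psi,\nabla\psi)+\frac4s|\nabla\psi|^2+\frac{\psi}{s^2}
-\tfrac12(\partial_th)(\nabla\psi,\nabla\psi)\\
&\ge3bV+\frac2s|\nabla\psi|^2+\frac\psi{s^2}-CV
\ \ge\ \Bigl(3b+\frac1{2\eps}-C\Bigr)V .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: the cutoff.}
Let $\eta=\chi(\phi)$, where $\chi:\R\to[0,1]$ is smooth, equals $0$ on $(-\infty,1]$, and equals $1$ on $[2,\infty)$. On $\{\phi\ge1\}$, for small $\eps$, we have
\begin{equation}\label{support}
q>0,\qquad \rho\ge\frac1{2\eps}>R,\qquad V\ge\frac{2\tau}\eps\ge\frac1{\eps^2}.
\end{equation}
In particular, $\eta$ vanishes near $\partial\Omega$. By \eqref{V} and the product rule,
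\[
|(\Delta-\partial_t)(\eta v)|\le C\bigl(|\eta v|+|\nabla(\eta v)|\bigr)+E,
\]
where $E=C(|\nabla\eta|+|\Delta\eta-\partial_t\eta|)(|v|+|\nabla v|)$. The function $E$ is independent of $\tau$ and supported in $\{1\le\phi\le2\}$. It is square integrable by \eqref{V}.

Put $u=e^\psi\eta v$, $\mu=3b+\frac1{4\eps}$, $\beta=\Delta\psi+\mu$, and
\[
S=\Delta u+Vu,\qquad A=\partial_tu+2\nabla_{\nabla\psi}u+\beta u,\qquad
G=|\nabla u|^2+V|u|^2 .
\]
Then $S-A=e^\psi(\Delta-\partial_t)(\eta v)-\mu u$, and $e^\psi|\nabla(\eta v)|\le|\nabla u|+|\nabla\psi||u|$. On the support of $u$, \eqref{small} and \eqref{support} give $1+|\nabla\psi|+\mu\le C\sqrt V$. Therefore
\begin{equation}\label{upper}
-4\,S\cdot A\le|S-A|^2\le CG+2e^{4\tau}E^2 .
\end{equation}

\medskip\noindent\emph{Step 4: integration by parts.}
Let $L=|\nabla u|^2-V|u|^2$, so that $|L|\le G$. The product rule gives three identities, in which we sum over the components of $u$:
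\begin{align*}
-S\cdot\partial_tu
&=\tfrac12\partial_tL+\tfrac12(\partial_th)(\nabla u,\nabla u)+\tfrac12(\partial_tV)|u|^2
-\operatorname{div}(\partial_tu\cdot\nabla u),\\
-2S\cdot\nabla_{\nabla\psi}u
&=2\nabla^2\psi(\nabla u,\nabla u)+\langle\nabla\psi,\nabla V\rangle|u|^2-L\Delta\psi\\
&\qquad+\operatorname{div}(L\nabla\psi-2\nabla_{\nabla\psi}u\cdot\nabla u),\\
-S\cdot\beta u
&=\beta L+u\cdot\nabla_{\nabla\beta}u-\operatorname{div}(\beta u\cdot\nabla u).
\end{align*}
Add them and integrate over $\Omega\times(-\eps,0)$. All integrals converge and there are no boundary terms. Indeed, $u$ vanishes near $\partial\Omega$ and at $t=-\eps$, and the coefficients and the volume grow polynomially in $\rho$. Moreover $\psi\le C\tau\rho^{2-\eps}$, so by \eqref{V} each of $u,\nabla u,\nabla^2u,\partial_tu$ is bounded by $C_{\eps,\tau}|t|e^{-\rho^2/6}$.

Because the volume form depends on time, $\frac12\partial_tL$ contributes $-\frac14\iint L\operatorname{tr}_h\partial_th$. This term, and the terms containing $(\partial_th)(\nabla u,\nabla u)$ and $\nabla\beta$, are at most $C\iint G$ in absolute value, by \eqref{H} and \eqref{small}. Hence
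\begin{align*}
-\iint S\cdot A
&\ge\iint\Bigl[(2\nabla^2\psi+\mu h)(\nabla u,\nabla u)+(J-\mu V)|u|^2-CG\Bigr]\\
&\ge\Bigl(\frac1{4\eps}-C\Bigr)\iint G,
\end{align*}
where the second line uses \eqref{psi} and \eqref{J}. Comparing with \eqref{upper} gives
\[
\Bigl(\frac1\eps-C\Bigr)\iint G\le2e^{4\tau}\iint E^2 .
\]
Now fix $\eps$ so small that, in addition, $1/\eps-C\ge1$. On $\{\phi>3\}$ we have $G\ge|u|^2\ge e^{6\tau}|v|^2$, so
\[
\iint_{\{\phi>3\}}|v|^2\le2e^{-2\tau}\iint E^2 .
\]
Letting $\tau\to\infty$ shows that $v=0$ on $\{\phi>3\}$. This open set is nonempty, because $\phi=\frac32s^2\rho^{2-\eps}$ where $z=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Near an interior point, a self-shrinker is the graph of a smooth map $\zeta(\xi)$ over an open subset of a linear subspace. The map solves the elliptic system
\[
\gamma^{ij}\partial_{ij}\zeta=\tfrac12(\xi^i\partial_i\zeta-\zeta),\qquad
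\gamma_{ij}=\delta_{ij}+\partial_i\zeta\cdot\partial_j\zeta .
\]
Smooth solutions of real-analytic elliptic systems are real-analytic \cite{Mor}. So the interiors $M_1^\circ$ and $M_2^\circ$ are connected real-analytic submanifolds.

\medskip\noindent\emph{Tangency.}
By Lemma \ref{reduction} and Proposition \ref{BU}, $\partial_{z_a}U_1$ vanishes on a nonempty open set. There $\partial_{z_a}(x+U_1)$ is the constant vector $\partial_{z_a}$, which is therefore tangent to $M_1$ on a nonempty open subset. Its normal component is analytic on $M_1^\circ$, so it vanishes on all of $M_1$.

\medskip\noindent\emph{Uniqueness.}
Let $Z\subset M_1^\circ$ be the open set of points near which $M_1$ and $M_2$ coincide. It is nonempty, by Lemma \ref{reduction} and Proposition \ref{BU} applied to $U_2-U_1$. We show that it is closed in $M_1^\circ$.

Let $p\in M_1^\circ$ be a limit of points of $Z$. Then $p\in M_2$ by properness, and $T_pM_1=T_pM_2$ by continuity. Near $p$, write both ends as graphs over this plane. The domain for $M_1$ is a small ball. The domain for $M_2$ is the same ball if $p\notin\partial M_2$, and one side of a smooth hypersurface in it if $p\in\partial M_2$. The graph functions agree on an open set, so by analyticity they agree on the whole domain for $M_2$. If $p\notin\partial M_2$, this says that $p\in Z$.

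It remains to exclude $p\in\partial M_2$, which could occur only if $M_1^\circ$ touched the sphere $\{\rho=R_0\}$. In that case a piece $\Sigma$ of $\partial M_2$ is a hypersurface in $M_1^\circ$ on which $\rho^2$ attains its minimum $R_0^2$. By tangency, $2z_a=\partial_{z_a}\rho^2=0$ on $\Sigma$ for every $a$. Thus $r=R_0$ on $\Sigma$, and $\partial_{z_1}$ is transverse to $\Sigma$. Short translates of $\Sigma$ along $\partial_{z_1}$ fill an open subset of $M_1^\circ$ on which $r^2=R_0^2$. By analyticity $r$ is constant on $M_1$. This is impossible, since $r$ is unbounded on $M_1$ by \eqref{rough}.

By connectedness, $Z=M_1^\circ$. Taking closures gives $M_1\subset M_2$, and by symmetry $M_1=M_2$. \qed

\end{document}
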